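\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\W{\mathcal{W}}
\def\Sym{\mathrm{Sym}}
\def\Pic{\mathrm{Pic}}
\def\tr{\mathrm{tr}}
\def\ord{\mathrm{ord}}
\def\ch{\mathrm{ch}}

\begin{document}
\title[Quotients of hyperk\"ahler manifolds of degree two]{Projective embeddings of quotients of hyperk\"ahler manifolds of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperk\"ahler manifold $X$ of $K3^{[n]}$ type with a polarization $H$ of square $2$ and divisibility $1$ carries an antisymplectic involution $\sigma$. For $n\leq 2$ and general $X$, the system $|H|$ embeds $X/\sigma$ in $\PP^{n(n+3)/2}$. We prove that this fails for every $n\geq 3$ and every $X$, so that O'Grady's L Conjecture is false in its strong form. More precisely, we determine the smallest projective space in which $X/\sigma$ can be embedded by any linear system. It has dimension $n(n+5)/2$ for $n\geq 4$, and dimension $13$ for a general sixfold.
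\end{abstract}

\maketitle

\section{Introduction}

A general polarized $K3$ surface of degree $2$ is a double cover of the plane branched along a sextic. In higher dimension, the analogous objects are the pairs $(X,H)$, where $X$ is a complex hyperk\"ahler manifold deformation equivalent to the Hilbert scheme of $n$ points on a $K3$ surface, and $H$ is an ample line bundle such that
$$q(H)=2 \ \ \mbox{ and } \ \ q\bigl(H, H^2(X,\ZZ)\bigr)=\ZZ.$$
Here $q$ is the Beauville--Bogomolov form, and the second condition says that $H$ has divisibility $1$. We call such a pair a \emph{manifold of degree two}. For $n\geq 2$ these pairs form an irreducible $20$-dimensional family. Each of them has an antisymplectic involution $\sigma$, whose fixed locus $F\subset X$ is a connected Lagrangian submanifold. By Riemann--Roch and Kodaira vanishing, $h^0(X,H)=\binom{n+2}{2}$, so the linear system $|H|$ has dimension
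$$N:=\frac{n(n+3)}{2}.$$

In his \emph{L Conjecture}, O'Grady \cite{O1} proposed that the description of $K3$ surfaces of degree $2$ extends to all dimensions: for a general pair, $|H|$ should be base point free and present $X$ as a double cover of its image in $\PP^N$. For $n=2$ this follows from his construction of double EPW sextics \cite{O2}. For $n\leq 2$ the image is the quotient $X/\sigma$ itself, namely $\PP^2$ or an EPW sextic in $\PP^5$. It is this fact that allows one to construct $X$ directly from its image. The literal extension of these two cases is the following statement about a general manifold of degree two and dimension $2n$:
$$(L_n): \ \ \mbox{ the system } |H| \mbox{ induces a closed embedding } X/\sigma\hookrightarrow \PP^N.$$
We call $(L_n)$ the \emph{strong form} of the conjecture, and refer to \cite{D} for a survey of the subject. The \emph{weak form} only asks that $|H|$ define a morphism of degree $2$ onto its image.

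A numerical coincidence speaks in favour of $(L_n)$. Along the image of $F$, the quotient is locally isomorphic to $\CC^n\times (\CC^n/\pm 1)$. Its Zariski tangent spaces there have dimension $n+\binom{n+1}{2}$, which equals $N$ for every $n$. We show that $(L_n)$ is nevertheless false for all $n\geq 3$, and that no other linear system can repair it. For a projective variety $Y$, let $e(Y)$ denote the least integer $r$ for which there exists a closed embedding $Y\hookrightarrow \PP^r$.

\begin{theorem}\label{main}
Let $(X,H)$ be any manifold of degree two and dimension $2n\geq 6$. Then
$$e(X/\sigma)\geq N+n=\frac{n(n+5)}{2},$$
with equality for all $n\geq 4$. If $n=3$ and $(X,H)$ is general, then $e(X/\sigma)=13$. In particular, statement $(L_n)$ holds if and only if $n\leq 2$.
\end{theorem}

For the system $|H|$ itself, we can say where the failure takes place.

\begin{theorem}\label{ramification}
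Let $(X,H)$ be a manifold of degree two and dimension $2n\geq 6$. Then $H$ and all its sections descend to $X/\sigma$. The singular points of $X/\sigma$ at which the induced map to $\PP^N$ is undefined or ramified form a closed subset of dimension at least $n-1$.
\end{theorem}

\begin{corollary}\label{normal}
For $n\geq 3$, the invariant ring $\bigoplus_{k\geq 0}H^0(X,kH)^{\sigma}$ is not generated in degree one. If $|H|$ defines a morphism of degree $2$ onto its image, then that image is non-normal along a locus of dimension at least $n-1$.
\end{corollary}

Here and below, the action of $\sigma$ on $H$ is normalized to be trivial on the fibres over $F$. We make no claim about the weak form of the conjecture. Corollary \ref{normal} shows that wherever it holds, the image differs from the quotient.

\vskip 3pt

The obstruction comes from the coincidence just mentioned. An embedding in $\PP^N$ would identify the Zariski tangent spaces of $X/\sigma$ along $F$ with those of $\PP^N$, and this would prescribe the Chern classes of $F$. On the other hand, two characteristic numbers of $F$ can be computed from the action of $\sigma$ on sections. Define positive rational numbers $e_j$ by
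$$\exp\Bigl(3w+\frac{w^2}{2}\Bigr)=\sum_{j\geq 0}e_jw^j=1+3w+5w^2+6w^3+\frac{23}{4}w^4+\cdots,$$
and set $e_j:=0$ for $j<0$.

\begin{theorem}\label{trace}
Let $(X,H)$ be a manifold of degree two and dimension $2n\geq 4$. For every $k\geq 1$, the trace of $\sigma$ on $H^0(X,kH)$ is the coefficient of $z^n$ in
$$(1-z)^{-\binom{k+2}{2}}\,(1+z)^{-\binom{k-1}{2}}.$$
Furthermore, $H^n\cdot F=2^n\, n!\, e_n$ and
$$\bigl(c_1^2(F)-2c_2(F)\bigr)\cdot H^{n-2}=-6\cdot 2^n\,(n-2)!\,\Bigl(e_{n-2}+e_{n-3}+\frac{e_{n-4}}{4}\Bigr).$$
\end{theorem}

Thus the fixed locus has degree $40$, $288$ and $2208$ for $n=2,3$ and $4$ respectively.

\vskip 3pt

We prove Theorem \ref{trace} in Sections 2 and 3, by specializing to the symmetric product of a double plane. The other statements are proved in Section 4. Several ingredients have been used before. Hilbert schemes of double planes appear as limits of manifolds of degree two in \cite{O1}. Beauville \cite{B2} applied the holomorphic Lefschetz formula to fixed surfaces of antisymplectic involutions on fourfolds. Ferretti \cite{Fe} and Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1}, \cite{FMOS2} studied the fixed loci by degeneration. Bounding the embedding dimension of a singular variety through its tangent spaces and secants is classical, see \cite{J}.

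\section{Specialization to the symmetric product of a double plane}

We assume from now on that $n\geq 2$. We shall use the following known facts about a manifold $(X,H)$ of degree two.

\begin{enumerate}
\item[(a)] There is a unique involution $\sigma$ of $X$ acting on $H^2(X,\ZZ)$ by
$$\alpha\mapsto -\alpha+q(\alpha,H)H.$$
This is a consequence of the Torelli theorem, see \cite{M}, \cite{D}, \cite{FMOS1}. The invariant sublattice is $\ZZ\cdot H$. Since $\sigma$ acts trivially on the deformation space of $(X,H)$, it extends to a fibrewise involution of the Kuranishi family of the pair.
\item[(b)] The fixed locus $F$ is smooth and Lagrangian \cite{B2}. It is non-empty and connected, by the main theorem of \cite{FMOS1}. The symplectic form identifies the conormal bundle $N_{F/X}^{\vee}$ with $T_F$.
\item[(c)] For fixed $n$, the moduli space of manifolds of degree two is irreducible, see \cite{A}, \cite{D}.
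\end{enumerate}

We fix a $K3$ surface $S$ with $\Pic(S)=\ZZ\cdot h$, where $h$ is ample and $h^2=2$. The covering involution $\iota$ of the double cover $S\rightarrow \PP^2$ is the only non-trivial automorphism of $S$, see \cite{H2} Chapter 15. The line bundle $h^{\boxtimes n}$ descends to an ample and globally generated line bundle $L$ on the symmetric product $S^{(n)}$, and
\begin{equation}\label{sym}
H^0(S^{(n)},kL)=\Sym^n H^0(S,kh).
\end{equation}

\begin{lemma}\label{aut}
The only non-trivial automorphism of $S^{(n)}$ is the one induced by $\iota$.
\end{lemma}
\begin{proof}
The diagonals have codimension $2$ in $S^n$, so their complement is simply connected. It is therefore the universal cover of the smooth locus of $S^{(n)}$. Since $S^n$ is the normalization of $S^{(n)}$ in the function field of this cover, every automorphism of $S^{(n)}$ lifts to an automorphism of $S^n$ normalizing the symmetric group $\mathfrak S_n$.

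By \cite{B1} Section 3, one has $\mathrm{Aut}(S^n)=\mathrm{Aut}(S)^n\rtimes \mathfrak S_n$. We may thus take the lift to be of the form $(g_1,\ldots,g_n)$. It conjugates the transposition $(i\,j)$ into $\mathfrak S_n$ only if $g_i=g_j$. Hence all the $g_i$ are equal.
\end{proof}

We choose an integer $m\geq 1$ such that $mL$ is very ample, and such that $mH$ is very ample for every manifold $(X,H)$ of degree two and dimension $2n$. This is possible by Matsusaka's theorem.

\begin{lemma}\label{family}
There exist a smooth connected affine curve $T$, a point $0\in T$ and a closed subscheme $\W\subset \PP^M\times T$, flat over $T$, with the following properties:
\begin{enumerate}
\item[(i)] The fibre $(W_0,\OO(1))$ is isomorphic to $(S^{(n)},mL)$.
\item[(ii)] For $t\neq 0$, the fibre $(W_t,\OO(1))$ is isomorphic to $(X_t,mH_t)$, where $(X_t,H_t)$ is a manifold of degree two.
\item[(iii)] The involutions of the fibres $X_t$ are induced by an involution $\sigma$ of $\W-W_0$, which lifts to an involution of the line bundle $\OO(1)$ on $\W-W_0$.
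\end{enumerate}
Moreover, $|H|$ is base point free on a general manifold of degree two.
\end{lemma}
\begin{proof}
Let $H_0$ be the pull-back of $L$ to the Hilbert scheme $X_0:=S^{[n]}$. It is big and globally generated, of square $2$ and divisibility $1$. By Kawamata--Viehweg vanishing, $H^i(X_0,kH_0)=0$ for $i,k\geq 1$. Hence the sections of $H_0$ and of $mH_0$ extend to the Kuranishi family $\{(X_b,H_b)\}_{b\in B}$ of the pair $(X_0,H_0)$. After shrinking $B$, they give complete base point free linear systems on all fibres.

For very general $b$ we have $\Pic(X_b)=\ZZ\cdot H_b$. Then $X_b$ is projective by the criterion of \cite{H1}, and the effective generator $H_b$ is ample. Thus $(X_b,H_b)$ is a manifold of degree two. In view of (c), this proves the last assertion.

Choose a sequence $b_i\rightarrow 0$ of such points, and embed $X_{b_i}$ in $\PP^M$ by the extended sections of $mH_0$. After passing to a subsequence, these subvarieties converge in the Hilbert scheme to a subscheme $W$. The support of $W$ contains the image $S^{(n)}$ of $X_0$. Since $S^{(n)}$ is reduced, it is a closed subscheme of $W$. Both have Hilbert polynomial $k\mapsto\chi(X_0,kmH_0)$, so $W=S^{(n)}$.

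The manifolds of degree two embedded by $|mH|$ form a Zariski open subset of the Hilbert scheme. We have just shown that $[S^{(n)}]$ lies in its closure. Normalizing a suitable curve through this point gives a family satisfying (i) and (ii).

The relative scheme of polarized automorphisms over $T-\{0\}$ is of finite type. The involutions from (a) form an open and closed subset of it, because they are characterized by their action on cohomology. This subset surjects onto $T-\{0\}$. After a finite base change and after shrinking $T$, it has a section, which gives $\sigma$. Shrinking $T$ again, we find an isomorphism $\sigma^*\OO(1)\cong \OO(1)$ on $\W-W_0$. Its square is a unit on $T-\{0\}$. After a base change of degree at most $2$ this unit has a square root, and rescaling gives (iii).
\end{proof}

The next statement is a variant of the theorem of Matsusaka and Mumford \cite{MM}. We give the argument, since the special fibre is singular.

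\begin{proposition}\label{extension}
The involution $\sigma$ and its lift to $\OO(1)$ extend to $\W$. The resulting automorphism of $W_0=S^{(n)}$ is the one induced by $\iota$.
\end{proposition}
\begin{proof}
All fibres of $\W\rightarrow T$ are integral, normal and Gorenstein, with trivial canonical bundle. Hence $\W$ is normal and Gorenstein. After shrinking $T$, we may assume that $0$ is cut out by a function $t$, and that $\omega_{\W}(W_0)$ is generated by a rational form $\Omega$. Then $\sigma^*\Omega=u\,\Omega$ for a unit $u$ on $T-\{0\}$. From $\sigma^2=1$ we get $u=\pm 1$.

The variety $W_0$ has quotient singularities, so it is klt. By inversion of adjunction, \cite{KM} Theorem 5.50, the pair $(\W,W_0)$ is purely log terminal. This means that $\Omega$ has no pole along any exceptional divisor over $\W$. Therefore $\ord_{W_0}$ is the only divisorial valuation of the field $\CC(\W)$ which is positive on $t$ and along which $\Omega$ has a pole. It follows that $\sigma$ preserves $\ord_{W_0}$.

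Consequently there is an integer $c$ such that
$$\ord_{W_0}(\sigma^*s)=\ord_{W_0}(s)+c$$
for every non-zero rational section $s$ of $\OO(1)$. Applying $\sigma$ twice gives $c=0$. Since $\W$ is normal, $\sigma$ preserves the graded $\OO(T)$-algebra $\bigoplus_{k\geq 0}H^0(\W,\OO(k))$. Taking its projective spectrum, we obtain the required extensions.

For $k\gg 0$, the $\OO(T)$-module $H^0(\W,\OO(k))$ is locally free and its formation commutes with base change. It is the direct sum of its two eigenspaces. Hence
\begin{equation}\label{constant}
\tr\bigl(\sigma \mid H^0(W_t,\OO(k))\bigr) \mbox{ is independent of } t\in T, \mbox{ for } k\gg 0.
\end{equation}
If $\sigma$ were the identity on $W_0$, it would act on $H^0(W_0,\OO(k))$ by a scalar $\pm 1$. By (\ref{constant}) the same would be true on every fibre, so $\sigma$ would be the identity on $X_t$. This is not the case, and we conclude by Lemma \ref{aut}.
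\end{proof}

\section{Characteristic numbers of the fixed locus}

In this section we compute the trace of $\sigma$ in two ways. Since $F$ is connected and non-empty, exactly one of the two involutions of $H$ lifting $\sigma$ acts trivially on the fibres over $F$. This is the lift we use. We denote by $x_1,\ldots,x_n$ the Chern roots of $T_F$, and set
$$p(F):=x_1^2+\cdots+x_n^2=c_1^2(F)-2c_2(F).$$

\vskip 3pt
\noindent\emph{Proof of Theorem \ref{trace}.}
For $k\geq 1$, write $\tau(k):=\tr\bigl(\sigma\mid H^0(X,kH)\bigr)$. The higher cohomology of $kH$ vanishes, and $\sigma$ acts by $-1$ on $N_{F/X}^{\vee}\cong T_F$. The holomorphic Lefschetz formula, \cite{AS} Section 4, therefore gives
\begin{equation}\label{lefschetz}
\tau(k)=\int_F e^{kH}\prod_{i=1}^n\frac{x_i}{(1-e^{-x_i})(1+e^{x_i})}=\frac{1}{2^n}\int_F e^{kH}\prod_{i=1}^n\frac{x_i}{\sinh x_i}.
\end{equation}
Thus $\tau(k)$ is a polynomial in $k$. As $x/\sinh x=1-x^2/6+\cdots$, its leading terms are
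\begin{equation}\label{expansion1}
\tau(k)=\frac{H^n\cdot F}{2^n\, n!}\,k^n-\frac{p(F)\cdot H^{n-2}}{6\cdot 2^n\,(n-2)!}\,k^{n-2}+\cdots.
\end{equation}
By (a), the fixed loci form a smooth proper family over the deformation space of $(X,H)$. By (c) and (\ref{lefschetz}), the polynomial $\tau$ is then the same for all manifolds of degree two and dimension $2n$. We may compute it on a smooth fibre of the family $\W$.

Let $\iota$ act on $h$ through the identification of $h$ with the pull-back of $\OO_{\PP^2}(1)$. The eigenspace decomposition is
$$H^0(S,kh)=H^0(\PP^2,\OO(k))\oplus H^0(\PP^2,\OO(k-3)).$$
The eigenvalues $1$ and $-1$ have multiplicities $a:=\binom{k+2}{2}$ and $b:=\binom{k-1}{2}$. By (\ref{sym}), the trace of $\iota$ on $H^0(S^{(n)},kL)$ is the coefficient $\tau_0(k)$ of $z^n$ in
$$G:=(1-z)^{-a}(1+z)^{-b}.$$
This too is a polynomial in $k$.

On a connected reduced projective scheme, two involutive lifts of an involution to a line bundle differ at most by a sign. They agree on all even powers of that line bundle. Proposition \ref{extension} and (\ref{constant}) now show that $\tau(k)=\tau_0(k)$ for all large multiples $k$ of $2m$. The two polynomials are therefore equal, which proves the first assertion.

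We have $a-b=3k$ and $a+b=k^2+2$, so that
$$\log G=3k\sum_{j\ \mathrm{odd}}\frac{z^j}{j}+(k^2+2)\sum_{j\ \mathrm{even}}\frac{z^j}{j},$$
with both sums taken over positive integers. Substituting $z=w/k$, we find
$$\log G=3w+\frac{w^2}{2}+\frac{1}{k^2}\Bigl(w^2+w^3+\frac{w^4}{4}\Bigr)+O\Bigl(\frac{1}{k^4}\Bigr).$$
We exponentiate and extract the coefficient of $w^n$. This gives
\begin{equation}\label{expansion2}
\tau(k)=e_n\,k^n+\Bigl(e_{n-2}+e_{n-3}+\frac{e_{n-4}}{4}\Bigr)k^{n-2}+\cdots.
\end{equation}
Comparing (\ref{expansion1}) with (\ref{expansion2}) finishes the proof.
\hfill $\Box$

\vskip 4pt

We write $Y:=X/\sigma$ and denote by $\pi:X\rightarrow Y$ the quotient map.

\begin{corollary}\label{descent}
There is an ample line bundle $A$ on $Y$ with $\pi^*A=H$. It generates $\Pic(Y)$, and $H^0(Y,A)=H^0(X,H)$ has dimension $N+1$.
\end{corollary}
\begin{proof}
Line bundles on $Y$ correspond to $\sigma$-linearized line bundles on $X$ with trivial action on the fibres over $F$. By (a), the underlying line bundle is a power of $H$. Since $F\neq\emptyset$, the condition along $F$ determines the linearization. Thus $H$ descends to a generator $A$ of $\Pic(Y)$, which is ample because $\pi$ is finite.

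For $k=1$ we have $G=(1-z)^{-3}$. Hence $\tau(1)=\binom{n+2}{2}=h^0(X,H)$, and all sections of $H$ are invariant.
\end{proof}

\section{Embeddings of the quotient}

Let $Z\subset Y$ be the image of $F$ with its reduced structure. It is the singular locus of $Y$, and we identify it with $F$ by means of $\pi$. For a line bundle $B$ on $Y$, the sheaf $P^1_Y(B)$ of first order principal parts sits in a locally split exact sequence
\begin{equation}\label{principal}
0\longrightarrow \Omega_Y\otimes B\longrightarrow P^1_Y(B)\longrightarrow B\longrightarrow 0.
\end{equation}
A subspace $V\subset H^0(Y,B)$ gives an evaluation map $V\otimes \OO_Y\rightarrow P^1_Y(B)$. This map is surjective at a point $y$ if and only if the rational map given by $V$ is defined by sections not all vanishing at $y$, and is unramified at $y$. For $k\geq 1$ we set
$$J_k:=P^1_Y(A^{\otimes k})_{|Z}.$$

\begin{lemma}\label{jets}
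The sheaf $J_1$ is locally free of rank $N+1$. It contains $\Sym^2T_F\otimes A$ as a subbundle, and the quotient is an extension of $A$ by $\Omega_F\otimes A$. Furthermore, $J_k\cong J_1\otimes A^{\otimes (k-1)}$.
\end{lemma}
\begin{proof}
Near a point of $F$, choose analytic coordinates $u_1,\ldots,u_n,v_1,\ldots,v_n$ with $\sigma(u,v)=(u,-v)$. The ideal $I$ of $Z$ in $Y$ is generated by the products $v_iv_j$. The natural map
$$I/I^2\longrightarrow I_{F/X}^2/I_{F/X}^3=\Sym^2N_{F/X}^{\vee}$$
is therefore an isomorphism. Locally $Y$ is the product of $Z$ with the cone $\CC^n/\pm 1$, so the conormal sequence is locally split exact:
\begin{equation}\label{conormal}
0\longrightarrow \Sym^2T_F\longrightarrow \Omega_{Y|Z}\longrightarrow \Omega_F\longrightarrow 0.
\end{equation}
Together with (\ref{principal}), this proves the first two assertions.

The class of the extension (\ref{principal}) is the Atiyah class of $B$ in $H^1(Y,\Omega_Y)$. The Atiyah class of $A^{\otimes k}$ is $k$ times that of $A$. Multiplying an extension class by a non-zero scalar does not change the middle term, so the last assertion follows.
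\end{proof}

\begin{proposition}\label{nontrivial}
If $n\geq 3$, the vector bundle $J_1$ is not trivial.
\end{proposition}
\begin{proof}
Set $R:=N+1=\binom{n+2}{2}$ and suppose that $J_1$ is trivial. By Lemma \ref{jets}, in $H^*(F,\mathbb Q)$ we have
\begin{equation}\label{character}
1+\ch(\Omega_F)+\ch(\Sym^2T_F)=R\, e^{-H}.
\end{equation}
The Chern roots of $\Sym^2T_F$ are the sums $x_i+x_j$ with $i\leq j$. They satisfy
$$\sum_{i\leq j}(x_i+x_j)=(n+1)c_1(F), \qquad \sum_{i\leq j}(x_i+x_j)^2=(n+2)p(F)+c_1^2(F).$$
The parts of degree one and two of (\ref{character}) thus read
$$n\,c_1(F)=-R\, H \ \ \mbox{ and } \ \ (n+3)\,p(F)+c_1^2(F)=R\, H^2.$$
Eliminating $c_1(F)$, we obtain
\begin{equation}\label{forced}
p(F)\cdot H^{n-2}=\frac{R\,(n^2-R)}{n^2(n+3)}\; H^n\cdot F.
\end{equation}

If $n\geq 4$, then $n^2-R=(n^2-3n-2)/2>0$, and the right hand side of (\ref{forced}) is positive. The left hand side is negative by Theorem \ref{trace}, which is a contradiction.

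If $n=3$, then Theorem \ref{trace} gives $H^3\cdot F=288$ and $p(F)\cdot H=-192$. The right hand side of (\ref{forced}) equals $-\frac{5}{27}\cdot 288=-\frac{160}{3}$, which is again a contradiction.
\end{proof}

\vskip 3pt
\noindent\emph{Proof of Theorem \ref{ramification}.}
The first assertion is Corollary \ref{descent}. The evaluation map
$$H^0(Y,A)\otimes \OO_Z\longrightarrow J_1$$
is a morphism between vector bundles of the same rank $N+1$. Its determinant vanishes exactly at those points of $Z$ which are base points of $|A|$ or ramification points of the associated map. By Proposition \ref{nontrivial}, this zero locus is not empty. It therefore has codimension at most one in the $n$-dimensional variety $Z$.
\hfill $\Box$

\vskip 4pt
\noindent\emph{Proof of Corollary \ref{normal}.}
The invariant ring is the section ring of the ample line bundle $A$. If it were generated in degree one, then $A$ would be very ample, contrary to Theorem \ref{ramification}.

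Suppose that $|H|$ is base point free and defines a morphism $f$ of degree $2$ onto its image. Then $Y\rightarrow f(X)$ is finite and birational, so it is an isomorphism over the normal locus of $f(X)$. Its ramification locus has dimension at least $n-1$, and maps finitely to the complement of the normal locus.
\hfill $\Box$

\vskip 4pt

We turn to the higher powers of $A$. Let $\PP(J_k)\rightarrow Z$ be the bundle of one-dimensional quotients of $J_k$. It is a smooth irreducible projective variety of dimension $N+n$. We denote its tautological class by $\xi_k$.

\begin{lemma}\label{big}
For $k\geq 2$, the class $\xi_k$ is big.
\end{lemma}
\begin{proof}
By Lemma \ref{jets}, we may identify $\PP(J_k)$ with $\PP(J_1)$ in such a way that $\xi_k=\xi_1+(k-1)A$. Here $A$ also denotes its pull-back to $\PP(J_1)$, which is nef.

We first show that $\xi_1$ is pseudoeffective. Take a non-zero section $s\in H^0(X,H)$. It is invariant, so it vanishes along $F$ to an even order $2j\geq 0$. If $j=0$, the principal part of $s$ is a non-zero section of $J_1$, and $\xi_1$ is effective. If $j\geq 1$, the leading term of $s$ is a non-zero section of $\Sym^{2j}T_F\otimes A$. In characteristic zero, $\Sym^{2j}T_F$ is a direct summand of $\Sym^j(\Sym^2T_F)$. Using Lemma \ref{jets}, we obtain a non-zero section of $\Sym^jJ_1\otimes A^{\otimes(1-j)}$. Thus $j\xi_1-(j-1)A$ is effective, and $\xi_1$ is pseudoeffective in this case too.

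Now choose $c>k-1$ such that $\xi_1+cA$ is ample. Then
$$\xi_k=\Bigl(1-\frac{k-1}{c}\Bigr)\xi_1+\frac{k-1}{c}\,(\xi_1+cA)$$
is the sum of a pseudoeffective class and an ample class. Hence it is big.
\end{proof}

\vskip 3pt
\noindent\emph{Proof of Theorem \ref{main}.}
Let $Y\hookrightarrow \PP^r$ be a closed embedding, which we may assume to be non-degenerate. By Corollary \ref{descent}, it is given by a subspace $V\subset H^0(Y,A^{\otimes k})$ of dimension $r+1$, for some $k\geq 1$. Theorem \ref{ramification} excludes the case $k=1$. The evaluation map $V\otimes \OO_Z\rightarrow J_k$ is surjective, so it defines a morphism $\PP(J_k)\rightarrow \PP^r$ under which the hyperplane class pulls back to $\xi_k$. By Lemma \ref{big}, this morphism is generically finite onto its image. Therefore
$$r\geq \dim \PP(J_k)=N+n.$$

For the upper bound, start with any embedding of $Y$. Let $\Sigma$ be the union of the lines spanned by the subschemes of length two of $Y$. This is a closed set containing the secant variety. A linear projection restricts to a closed embedding of $Y$ if and only if its centre is disjoint from $\Sigma$. The lines joining two distinct points sweep out a set of dimension at most $4n+1$. The tangent spaces at smooth points sweep out a set of dimension at most $4n$, and the Zariski tangent spaces along $Z$ one of dimension at most $N+n$. A general projection thus gives
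\begin{equation}\label{upper}
e(Y)\leq \max\{4n+1,\ N+n\}.
\end{equation}
For $n\geq 4$ the maximum equals $N+n$, and the theorem is proved in this range.

Finally, let $n=3$ and let $(X,H)$ be general. By (\ref{upper}) we have $e(Y)\leq 13$. By Lemma \ref{family}, the system $|A|$ defines a finite morphism $f:Y\rightarrow \PP^9$, whose image is a non-degenerate sixfold. Let $y,y'\in Y$ be general points. Then $f$ is unramified at both, and $f(y')$ does not lie in the embedded tangent space to $f(Y)$ at $f(y)$. So there is a section $\ell\in H^0(Y,A)$ which vanishes to order at least two at $y$ and does not vanish at $y'$.

For $k\geq 2$, the sections in $\ell^{k-1}\cdot H^0(Y,A)$ have zero $1$-jet at $y$ and arbitrary $1$-jet at $y'$. The same holds with $y$ and $y'$ interchanged. Hence, if $A^{\otimes k}$ is very ample, two general tangent spaces of $Y$ in its complete embedding are disjoint. By Terracini's lemma, the secant variety then has dimension $13$. Every non-degenerate embedding $Y\hookrightarrow \PP^r$ is obtained from such a complete embedding, with $k\geq 2$, by projecting from a centre disjoint from the secant variety. We conclude that $r\geq 13$.
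\hfill $\Box$

\begin{remark}
For $n=2$ the two computations of $p(F)$ agree, as they must. Theorem \ref{trace} gives $H^2\cdot F=40$ and $p(F)=-24$. Formula (\ref{character}) gives $K_F\equiv 3H$ and $p(F)=-\frac{3}{5}\,H^2\cdot F=-24$. One recovers the values $K_F^2=360$ and $c_2(F)=192$ for the singular surface of a general EPW sextic, cf. \cite{Fe}.
\end{remark}

\begin{remark}
When $4\mid n$, there are also polarized manifolds of $K3^{[n]}$ type with $q(H)=2$ and divisibility $2$. They carry an involution $\sigma$ as in (a), and their quotients cannot be embedded in $\PP^N$ either. Indeed, the hyperplane class of such an embedding would pull back to $kH$ for some $k\geq 1$. By (\ref{conormal}), the surjection $\Omega_{\PP^N|Z}\rightarrow \Omega_{Y|Z}$ would be an isomorphism. Taking determinants gives $nK_F\equiv (N+1)kH$ on every component of the fixed locus. This is impossible, because by \cite{FMOS2} one of the components is a Fano manifold.
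\end{remark}

\begin{remark}
Theorem \ref{trace} shows that all sections of $2H$ are invariant, so $|2H|$ also factors through $X/\sigma$. We do not know whether it embeds the quotient of a general manifold of degree two when $n\geq 3$.
\end{remark}

\end{document}
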